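\documentclass[12pt,tightenlines,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\medskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}

\title{Simplicity of Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"urlebeck showed that a static black hole distorted by matter contributes to the multipole moments at infinity exactly as a Schwarzschild black hole does. Ashtekar asked whether rotating black holes likewise display only the Kerr multipoles, and how the distortions of the horizon come to be hidden. We answer both questions, without approximation, for stationary, axisymmetric space-times with Maxwell fields and arbitrary bounded matter away from the horizons. The field multipoles are generated by an ordered product of matrix-valued surface integrals, one for each source. The factor of a black hole, extremal or not, is that of a Kerr-Newman black hole in constant background potentials if and only if its angular velocity and angular momentum have the same sign or both vanish. In the remaining cases one must also pass to a uniformly rotating frame. The geometry of a non-extremal horizon is given in closed form by the factors of the other sources and finitely many constants.
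\end{abstract}

\maketitle

General relativity offers two ways to describe the shape of a black hole in equilibrium. One can examine its gravitational field from far away and record the \emph{field multipoles} of Geroch and Hansen \cite{gh}. Or one can examine the geometry of its horizon and record the \emph{horizon multipoles} \cite{aepv}. For an isolated black hole both lists are fixed by the mass, angular momentum and charge. A disc or a companion changes both. It is then natural to ask how much of the change seen at infinity is due to the black hole itself.

For static, axisymmetric systems G\"urlebeck \cite{g1,g2} found that the black hole contributes just what a Schwarzschild black hole would, however strongly it is distorted. In his report on this work, Ashtekar \cite{aa} asked whether a rotating black hole contributes only the Kerr multipoles, and by what mechanism the horizon multipoles disappear from its contribution. Subsequent progress on rotating black holes has concerned the related problem of non-linear Love numbers. These vanish in an exact family of distorted Kerr metrics built from one harmonic function \cite{gkr,bl}. In a near-zone prescription they also vanish order by order for general axisymmetric tides on a non-extremal Kerr-Newman black hole \cite{kr}. However, those solutions include neither the sources of the tide nor an asymptotically flat region, so they have no field multipoles to apportion. Here we treat the whole system, with no expansion in the spin or the distortion and no ansatz for the environment.

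It is helpful to recall why the problem is easy in Newtonian gravity. Let $U$ be an axisymmetric potential and $D=[(z-w)^2+\rho^2]^{1/2}$ the distance from the point $z=w$ of the axis. If surfaces $S_j$ enclose the individual sources, Green's identity gives, for large $w$,
\begin{equation}\label{green}
U|_{\rho=0,\,z=w}=\sum_j U_j(w),\qquad
U_j(w)=\frac1{4\pi}\oint_{S_j}\big(U\,\partial_nD^{-1}-D^{-1}\partial_nU\big)\,dS .
\end{equation}
The expansion of $U_j$ in powers of $1/w$ lists the multipoles of the $j$th source. When $U$ is the Weyl potential of a static metric, the coefficients are G\"urlebeck's source integrals. With rotation there is no such harmonic potential. But there is a flat connection depending on $w$, and we will replace the integrals (\ref{green}) by its holonomies.

The connection is a form of the linear system of Kinnersley, Chitre, Hauser, Ernst and Alekseev \cite{lin}, written so that it is regular at ergosurfaces and horizons. The use of holonomies as charges is familiar from sigma models \cite{lp}. The idea of integrating the linear system around the boundary of the vacuum region, and the fact that a horizon then yields a rational matrix, come from work on boundary value problems for discs and black holes \cite{nm,nh}. Ansorg and Hennig applied these methods near a distorted horizon to study its interior \cite{ah}. What we add is the extension of G\"urlebeck's decomposition to rotating, charged sources (Theorem 1), the exact criterion for the black hole's share to be Kerr-Newman (Theorem 2), and a formula for the horizon geometry in terms of the other source integrals (Theorem 3). We derive all the properties of the linear system that we need.

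Let us specify the setting. The region outside the sources is $\mathbb R\times\Sigma$, where $\Sigma$ is $\mathbb R^3$ with finitely many open, axisymmetric topological balls removed. The balls have disjoint closures and smooth boundaries $S_1,\dots,S_s$, numbered from north to south. The metric $g$ and the Maxwell field $F$ are invariant under $\xi_1=\xi=\partial_t$ and $\xi_2=\eta=x^1\partial_2-x^2\partial_1$. Set $f_{AB}=g(\xi_A,\xi_B)$ and $\rho^2=-\det f$. We assume:
\begin{itemize}
\item[(a)] $g$ and $F$ are smooth up to the boundary and solve the source-free Einstein-Maxwell equations;
\item[(b)] $g$ approaches the Minkowski metric as $1/r$, while $\partial g$ and $F$ are $O(1/r^2)$;
\item[(c)] $\rho^2>0$ except on the axis and on those boundaries $\mathbb R\times S_j$ which are \emph{horizons}. By this we mean future Killing horizons of $\ell=\xi+\Omega\eta$, with $\Omega$ constant and surface gravity $\kappa\ge0$.
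\end{itemize}
Nothing is assumed about the contents of the other balls. A ring or disc around a black hole is enclosed in a bowl-shaped ball which crosses the axis on one side of the hole. All calculations will take place on a meridional half $\Pi$ of $\Sigma$, which represents the space of orbits and is simply connected.

We use signature $(-+++)$, with ${*}(dx^1\wedge dx^2)=dt\wedge dx^3$ in flat space. Define
\[
\F=F-i{*}F,\qquad \K_B=d\xi_B-i{*}d\xi_B,\qquad
\alpha_A=\iota_{\xi_A}\F,\qquad \beta_{AB}=\iota_{\xi_A}\K_B .
\]
The field equations are $d\F=0$ and $R_{ab}=\F_{ac}\bar\F_b{}^c$. With the Killing identity $\nabla^a\nabla_a\xi_b=-R_{bc}\xi^c$ they give $d\K_B=2\bar\alpha_B\wedge\F$. By Cartan's formula $\F(\xi,\eta)$ is constant, and it is zero because $\eta$ vanishes on the axis. The same argument then gives $\K_B(\xi,\eta)=0$. So the column $\alpha$ and the matrix $\beta$ consist of 1-forms on the space of orbits, and
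\begin{equation}\label{struct}
d\alpha=0,\qquad d\beta=-2\,\alpha\wedge\alpha^\dagger,\qquad {\rm Re}\,\beta=-df .
\end{equation}
In particular $\beta+\beta^\dagger$ is closed. Hence there is a real function $z$ on $\Pi$ with
\begin{equation}\label{z}
\beta+\beta^\dagger=-2\,d(f+iz\epsilon),\qquad
2\,dz=\iota_\xi{*}d\eta-\iota_\eta{*}d\xi,\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
At infinity $dz=dx^3+O(1/r)$. On the axis ${*}d\eta$ is twice the area form of the axis, so $z$ increases strictly northward along each of its segments.

We also need an algebraic fact. Call a column $\gamma_A=\iota_{\xi_A}{\cal G}$ \emph{self-dual} if ${*}{\cal G}=i{\cal G}$ and ${\cal G}(\xi,\eta)=0$. Thus $\alpha$ and the columns of $\beta$ are self-dual. Where $\rho>0$, take a null coframe with $n^\pm$ tangent and $\vartheta,\bar\vartheta$ orthogonal to the orbits. With a suitable choice of $\vartheta$, such a ${\cal G}$ is a combination of $n^+\wedge\vartheta$ and $n^-\wedge\bar\vartheta$. Writing $n^\pm$ also for the real columns $n^\pm(\xi_A)$, we have
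\begin{equation}\label{null}
\gamma=c_+\,n^+\vartheta+c_-\,n^-\bar\vartheta,\qquad (n^\pm)^Tf^{-1}n^\pm=0 .
\end{equation}
The $n^\pm$ are eigenvectors of $f\epsilon$, whose eigenvalues are $\pm\rho$. Therefore, if $\star$ is the Hodge operator of the suitably oriented space of orbits,
\begin{equation}\label{sd}
f\epsilon\gamma=i\rho\star\gamma,\qquad\hbox{and in particular}\qquad
f_{11}\gamma_2=f_{12}\gamma_1+i\rho\star\gamma_1 .
\end{equation}
For $\beta$, the real part of this relation is $\rho\star{\rm Im}\,\beta=f\epsilon\,df$, and its antisymmetric part is $\star dz=d\rho$. So $\rho$ and $z$ are the usual Weyl functions. We do not need them to be global coordinates.

Now fix $w\in\mathbb C$ and set $y=z-w$ and $Z=f+iy\epsilon$, so that $\det Z=-(y^2+\rho^2)$. The linear system, for a column $\psi=(\psi^1,\psi^2)^T$ and a scalar $\chi$, is
\begin{equation}\label{lin}
2Z\,d\psi=\beta\psi+2\alpha\chi,\qquad d\chi=-\alpha^\dagger\psi .
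\end{equation}
It keeps its form under constant unimodular changes of the basis $\xi_A$, with $\psi^A\xi_A$ held fixed.

\claim{Lemma 1} \emph{The system (\ref{lin}) defines a smooth, flat connection wherever $y^2+\rho^2\ne0$.}

\pf Put $\gamma=\beta\psi+2\alpha\chi$ and $\Theta=\frac12Z^{-1}\gamma$. We must show that $d\Theta$ and $d(\alpha^\dagger\psi)$ vanish once (\ref{lin}) is substituted. By (\ref{struct}), $d\gamma=-\beta\wedge\Theta$. Then (\ref{z}) gives $2Z\,d\Theta=\beta^\dagger\wedge\Theta$, while $d(\alpha^\dagger\psi)=-\alpha^\dagger\wedge\Theta$. Each entry on the right has the form $\gamma'^\dagger\wedge Z^{-1}\gamma$ with $\gamma,\gamma'$ self-dual. By (\ref{null}), this involves $Z^{-1}$ only through $(n^\pm)^TZ^{-1}n^\pm$. These numbers vanish because the symmetric part of $Z^{-1}$ is a multiple of $f^{-1}$. Flatness extends to $\rho=0$ by continuity. \done

A convenient frame is provided by the Ernst potentials. They are defined by
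\begin{equation}\label{ernst}
d\Phi=\alpha_1,\qquad d\E=\beta_{11}-2\bar\Phi\,d\Phi,\qquad
{\rm Re}\,\E+|\Phi|^2=V:=-f_{11},
\end{equation}
with $\E\to1$ and $\Phi\to0$ at infinity. Put $\tau=2iy\psi^2$ and
\begin{equation}\label{u}
u=N\begin{pmatrix}\psi^1\\ \chi\\ \tau\end{pmatrix},\qquad
N=N(\E,\Phi)=\begin{pmatrix}1&0&0\\ \bar\Phi&1&0\\ -\E-2|\Phi|^2&-2\Phi&1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\ \bar\Phi\\ \bar\E\end{pmatrix}.
\end{equation}
For the Hermitian form $\langle u,u'\rangle=\frac12(\bar u_1u'_3+\bar u_3u'_1)+\bar u_2u'_2$ we have $\langle v,v\rangle=V$ and $2\langle v,u\rangle=\tau$. When $V\neq0$, the potentials determine, and are determined by, the reflection
\begin{equation}\label{refl}
R(\E,\Phi)\,u=u-2V^{-1}\langle v,u\rangle\,v .
\end{equation}
Its value at infinity is $R_\infty u=(-u_3,u_2,-u_1)^T$. The next two lemmas compute the transport of $u$ along the boundary $\rho=0$ and around a singular point on it.

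\claim{Lemma 2} \emph{Suppose that along a curve $y\neq0$, $f_{12}=f_{22}=0$, and the pull-backs of $\alpha_2,\beta_{21},\beta_{22}$ vanish. Then $u$ is constant along the curve. This applies, in particular, to the axis.}

\pf The second row of (\ref{lin}) gives $d\psi^1=0$, and the equation for $\chi$ then gives $du_2=0$. By (\ref{z}), $\beta_{12}=-2i\,dy$. The first row is therefore $d\tau=\beta_{11}\psi^1+2\chi\,d\Phi=u_1d\E+2u_2d\Phi$. Since $u_3=\tau-\E u_1-2\Phi u_2$, this says $du_3=0$. \done

\claim{Lemma 3} \emph{Let $w$ be real. Consider a family of arcs with ends on $\rho=0$, labelled by $r\to0$ or $r\to\infty$, along which $(y,\rho)/r$ converges in $C^1$ to the unit semicircle. Suppose that, uniformly on the arcs, $(\E,\Phi)$ tends to a constant value with $V\ne0$, and}
\begin{equation}\label{small}
f_{12}/r,\quad |df_{12}|,\quad r|\alpha_1|,\quad r|\beta_{11}|\ \longrightarrow\ 0,
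\end{equation}
\emph{where the norms refer to $dz^2+d\rho^2$. Then the transport of $u$ along the arcs tends to the reflection $R(\E,\Phi)$ at that value.}

\pf By (\ref{sd}), $\alpha_2$ and $\beta_{21}$ are $o(1)$. Then (\ref{z}) gives $\beta_{12}=-2i\,dy+o(1)$, and (\ref{sd}) gives $\beta_{22}=-2\rho\,d\rho/V+o(r)$. Also $f_{22}=\rho^2/V+o(r^2)$. Rescale $y,\rho$ by $1/r$ and $\psi^2$ by $r$. The coefficients of (\ref{lin}) along the arcs then converge uniformly to those of the regular system
\[
-V d\psi^1+iy\,d\psi^2=-i\psi^2dy,\qquad
-iy\,d\psi^1+V^{-1}\rho^2d\psi^2=-V^{-1}\psi^2\rho\,d\rho,\qquad d\chi=0
\]
on $y^2+\rho^2=1$. Its solutions have $\psi^2$, $\chi$ and $\psi^1-iy\psi^2/V$ constant. Between the ends $y$ changes sign, so $(\psi^1,\chi,\tau)$ changes by $-(\tau/V)(1,0,2V)$. Since $N(1,0,2V)^T=v$, this is (\ref{refl}). \done

By (b), the hypotheses hold for the meridians of large coordinate spheres, and the limit is $R_\infty$. They also hold for small semicircles around a distant axis point with $z=w$. Indeed, the fields are smooth there, and the invariant function $f_{12}$ vanishes on the axis together with its differential.

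We can now define the source integrals. Let $T_j(w)$ be the matrix that transports $u$ along a meridian of $S_j$, from its south pole to its north pole. We call it the \emph{factor} of the $j$th source. Recall also how field multipoles are read off from the northern axis \cite{fhp}. If there
\begin{equation}\label{mn}
\frac{1-\E}{1+\E}=\sum_{n\ge0}\frac{m_n}{z^{n+1}},\qquad
\frac{2\Phi}{1+\E}=\sum_{n\ge0}\frac{q_n}{z^{n+1}},
\end{equation}
then the $n$th gravitational moment $M_n+iJ_n$ and the $n$th electromagnetic moment are $m_n$ and $q_n$, plus universal polynomials in the lower coefficients and their conjugates.

\claim{Theorem 1} \emph{Each $T_j$ is holomorphic near $w=\infty$, with $T_j(\infty)=1$. Its expansion in $1/w$ is unchanged when $S_j$ is deformed axisymmetrically in the source-free region. For large real $w$,}
\begin{equation}\label{product}
T(w):=T_1(w)\,T_2(w)\cdots T_s(w)=R(\E,\Phi)\,R_\infty ,
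\end{equation}
\emph{where the potentials are evaluated at the point $z=w$ of the northern axis. In terms of matrix entries, $\E=(1+T_{13})/T_{11}$ and $\Phi=-T_{12}/2T_{11}$ there. Thus every field multipole is a universal polynomial in the coefficients of the $T_j$ and their conjugates.}

\pf In the variables $(\psi^1,\chi,\tau)$, the coefficients of (\ref{lin}) on a compact arc are holomorphic in $1/w$. At $1/w=0$ the system reduces to $d\psi^1=0$, $d\chi=-\bar\alpha_1\psi^1$, $d\tau=\beta_{11}\psi^1+2\alpha_1\chi$, that is, to $du=0$. This proves the first statement. The second follows from Lemmas 1 and 2.

Let $w$ be real and so large that the connection is singular only at the point $z=w$ of the northern axis. Follow the boundary of $\Pi$ from far south to far north, passing this point on a small semicircle. By Lemmas 2 and 3, the transport is $R(\E,\Phi)T_1\cdots T_s$ in the limit in which the semicircle shrinks. By flatness it equals the transport along a large meridian, which tends to $R_\infty$. Since $R^2=1$, we obtain (\ref{product}). Its first row is $(1/V,\,-2\Phi/V,\,\E/V-1)$. \done

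This is an extension of G\"urlebeck's decomposition. For a static vacuum field we have $f_{11}=-e^{2U}$, $f_{12}=0$ and $\beta_{21}=-2i\rho\star dU$. Substitution shows that (\ref{lin}) is solved by
\[
\psi^1=e^{h-U}(1+y/D),\qquad i\psi^2=e^{h+U}/D,\qquad dh=(y\,dU+\rho\star dU)/D,
\]
for either sign of $D$. On the axis these solutions give $u=(2e^{h-U},0,0)^T$ if $D=y$, and $u=(0,0,-2e^{h+U})^T$ if $D=-y$. Integrating $dh$ by parts with $d(y/D)=\rho\star dD^{-1}$, we find $T_j={\rm diag}(e^{-2U_j},1,e^{2U_j})$. So (\ref{product}) is the exponential of (\ref{green}). To summarize, the field multipoles can be resolved into integrals over individual sources also when these rotate, but the integrals are now matrices which need not commute.

Let us turn to the factor $T_H$ of a horizon $H$, with poles $p_\pm$, area form $\epsilon_H$ and area $4\pi r_H^2$. On $H$ we have $g(\ell,\xi_B)=0$. Hence $\iota_\ell d\xi_B=-d\,g(\ell,\xi_B)$ is proportional to $\ell$. That is, $\ell$ is a principal null direction of $d\xi_B$, and therefore also of ${*}d\xi_B$. The same holds for $F$ and ${*}F$, because Raychaudhuri's equation gives $R_{ab}\ell^a\ell^b=0$. Thus $\iota_\ell\K_B$ and $\iota_\ell\F$ pull back to zero. It follows that \emph{Lemma 2 applies along the horizon in the basis} $(\tilde\xi_1,\tilde\xi_2)=(\eta,-\ell)$, whether or not $\kappa$ vanishes. Quantities referring to this basis will carry a tilde.

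Let $\varpi$ be the rotation 1-form, defined by $\nabla_X\ell=\varpi(X)\ell$ for $X$ tangent to $H$. The pull-backs of ${*}d\ell$ and ${*}d\eta$ are $-2\kappa\epsilon_H$ and $-2\varpi(\eta)\epsilon_H$. So (\ref{z}) gives, on $H$,
\begin{equation}\label{hor}
z=z_0+\sigma\zeta,\qquad \sigma=\kappa r_H^2,\qquad {\rm Im}\,\beta_{22}=2r_H^2\,\varpi(\eta)\,d\zeta .
\end{equation}
Here $z_0$ is a constant and $\zeta\in[-1,1]$ is the invariant coordinate of \cite{aepv}, with $r_H^2d\zeta=\iota_\eta\epsilon_H$. We fix the additive constants in the Ernst potentials of $\eta$ so that
\begin{equation}\label{poles}
\tilde\Phi(p_\pm)=\mp iq,\qquad \tilde\E(p_\pm)=-|q|^2\mp4iJ .
\end{equation}
Then $q=\frac{i}{4\pi}\oint\F$ is the electric charge plus $i$ times the magnetic charge, and
\[
J=\frac1{16\pi}\oint{*}d\eta+\frac1{8\pi}\,{\rm Im}\oint\overline{\tilde\Phi}\,\F
\]
is the horizon angular momentum, including its electromagnetic part. A degenerate, axisymmetric electrovacuum horizon has the geometry and Maxwell field of an extremal Kerr-Newman horizon \cite{lew}. Hence $\sigma$, $J$ and $q$ cannot all vanish.

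For comparison, consider an isolated Kerr-Newman black hole with parameters $M,a,q$. It has $J=Ma$, $\sigma^2=M^2-a^2-|q|^2$ and $\Omega=a/[(M+\sigma)^2+a^2]$. By Theorem 1 its factor is
\begin{equation}\label{kn}
T_{\rm KN}(w)=R\Big(1-\frac{2M}{w+M-ia},\ \frac{q}{w+M-ia}\Big)R_\infty ,
\end{equation}
which encodes $m_n=M(ia)^n$ and $q_n=q(ia)^n$. Now, even an environment that causes no distortion redshifts the hole and shifts its potentials by constants:
\[
\Phi\mapsto\nu\Phi+\Phi_0,\qquad \E\mapsto\nu^2\E-2\nu\bar\Phi_0\Phi+\E_0,\qquad
\nu>0,\quad{\rm Re}\,\E_0+|\Phi_0|^2=0 .
\]
These changes form a group ${\cal B}$. It acts on the line spanned by $v$ through the constant matrices $N(\E_0,\Phi_0)\Lambda_\nu$, where $\Lambda_\nu={\rm diag}(1/\nu,1,\nu)$. So the appropriate form of Ashtekar's question is whether $T_H$ is conjugate to (\ref{kn}) under ${\cal B}$. Our main result is the following.

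\claim{Theorem 2} \emph{Let $H$ be any horizon. Put $k=2J-i|q|^2$, $\mu=\sigma+\Omega k$, $z_\pm=z_0\pm\sigma$ and $y_\pm=z_\pm-w$. Let $N_\pm\in{\cal B}$ be the values of $N$ at $p_\pm$.}

(i) \emph{Whatever the distortion of $H$, its factor is}
\begin{equation}\label{TH}
T_H(w)=N_-\,W(\infty)^{-1}W(w)\,N_-^{-1},
\end{equation}
\emph{where}
\begin{equation}\label{W}
W(w)=\begin{pmatrix}
1-2\mu/y_+&\ 2q/y_+\ &-ik/(y_+y_-)\\
2i\Omega\bar q&1&-\bar q/y_-\\
-4i\Omega\mu&4i\Omega q&1+2\mu/y_-
\end{pmatrix}.
\end{equation}
\emph{Conversely, $T_H$ determines $z_0,\sigma,\Omega,J$ and $q$.}

(ii) \emph{We have $T_H(w)=G\,T_{\rm KN}(w-z_0)\,G^{-1}$ for some Kerr-Newman black hole and some $G\in{\cal B}$ if and only if $\Omega J>0$ or $\Omega=J=0$. When $q=0$, this is the Kerr black hole with $M=\sigma+2\Omega J$ and $a^2=M^2-\sigma^2$.}

(iii) \emph{If $|\mu|<\sigma$, for instance if $q=0$ and $-\sigma<\Omega J<0$, then no constant matrix conjugates $T_H$ to the factor of a Kerr-Newman black hole.}

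\pf (i) At the poles $\xi=\ell$, so $V=0$ and $N_\pm$ do lie in ${\cal B}$. The change of basis gives $\tilde\psi^1=\psi^2-\Omega\psi^1$ and $\tilde\psi^2=-\psi^1$. Hence $\tilde u=C_\pm u$ at $p_\pm$, where
\begin{equation}\label{C}
C_\pm=\tilde N_\pm P_\pm N_\pm^{-1},\qquad
P_\pm=\begin{pmatrix}-\Omega&0&1/(2iy_\pm)\\0&1&0\\-2iy_\pm&0&0\end{pmatrix}.
\end{equation}
Since $\tilde u$ is constant along $H$,
\begin{equation}\label{CC}
T_H=C_+^{-1}C_- .
\end{equation}
From (\ref{u}) and (\ref{poles}),
\[
\tilde N_+^{-1}\tilde N_-=\begin{pmatrix}1&0&0\\-2i\bar q&1&0\\-4ik&-4iq&1\end{pmatrix}.
\]
Multiplying by $P_+^{-1}$ on the left and $P_-$ on the right, and using $y_+-y_-=2\sigma$, we get $W$. Thus $T_H=N_+WN_-^{-1}$. The condition $T_H(\infty)=1$ now gives
\begin{equation}\label{NN}
N_-^{-1}N_+=W(\infty)^{-1}=\begin{pmatrix}1&0&0\\-2i\Omega\bar q&1&0\\4i\Omega\bar\mu&-4i\Omega q&1\end{pmatrix},
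\end{equation}
and (\ref{TH}) follows.

The converse holds for any matrix of the form (\ref{TH}) with $(\sigma,k)\ne(0,0)$, if $N_+$ is defined by (\ref{NN}). Three of its entries are
\[
(T_H)_{13}=\frac{-ik}{y_+y_-},\qquad
(T_H)_{12}=\frac{2q}{y_+}+2\Phi_-(T_H)_{13},\qquad
(T_H)_{23}=-\frac{\bar q}{y_-}+\bar\Phi_+(T_H)_{13}.
\]
If $k\ne0$, these determine $z_\pm$, $J$, $q$ and $\Phi_\pm$. For $q\neq0$ we obtain $\Omega$ from $\Phi_+-\Phi_-=2i\Omega q$, which is part of (\ref{NN}). For $q=0$ we obtain it from $(T_H)_{11}=1+2\mu/w+O(w^{-2})$. If $k=0$, then $J=q=0$ and $\sigma>0$. The residues at $z_+$ and $z_-$ are then non-zero multiples of $v_+(1,0,0)$ and $(0,0,1)^T(\E_-,2\Phi_-,1)$. They determine $\E_\pm$, and (\ref{NN}) gives $\E_+-\E_-=-4i\Omega\sigma$. Note that in all cases $T_H$ has simple poles at both $z_\pm$ if $\sigma>0$, and a double pole at $z_0$ if $\sigma=0$.

(ii) Inspection of (\ref{W}) shows that conjugation by $\Lambda_\nu$ has the effect
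\begin{equation}\label{scale}
(\sigma,\Omega,J,q)\mapsto(\sigma,\ \nu^2\Omega,\ J/\nu^2,\ q/\nu).
\end{equation}
Part (i) applies to $T_{\rm KN}$, for which $\Omega$ and $J$ both have the sign of $a$. By (\ref{scale}), every conjugate of $T_{\rm KN}$ under ${\cal B}$ has the form (\ref{TH}) with $\Omega J>0$ or $\Omega=J=0$. Since the matrix determines these constants, the condition is necessary.

Suppose next that $\Omega J>0$. Consider the Kerr-Newman black holes with the given $J,q$ and variable mass $M_0$. Their constants are
\[
\sigma_0=\big(M_0^2-J^2/M_0^2-|q|^2\big)^{1/2},\qquad
\Omega_0=\frac{J}{M_0\,[\,2M_0(M_0+\sigma_0)-|q|^2\,]} .
\]
As $M_0$ grows from its extremal value, $\sigma_0$ increases from $0$ to $\infty$ and $|\Omega_0|$ decreases. So exactly one $M_0$ satisfies $\sigma_0/\Omega_0=\sigma/\Omega$. Put $\nu=\Omega/\Omega_0>0$. The Kerr-Newman black hole with parameters $(\nu M_0,\nu J/M_0,\nu q)$ has the constants $(\sigma,\Omega/\nu^2,\nu^2J,\nu q)$, which (\ref{scale}) maps to those of $H$. By (i), the two factors are conjugate under ${\cal B}$. If $\Omega=J=0$, take $a=0$ and $M^2=\sigma^2+|q|^2$. Finally, (\ref{scale}) preserves $\sigma$ and $\sigma+2\Omega J$, and for a Kerr black hole the latter is $M$.

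(iii) From (\ref{W}) and (\ref{NN}), and from (\ref{refl}) and (\ref{kn}), respectively,
\[
{\rm tr}\,T_H=3+\frac{4|\mu|^2}{(w-z_0)^2-\sigma^2},\qquad
{\rm tr}\,T_{\rm KN}=-1+\frac{|1+\E|^2}{V}=3+\frac{4(\sigma^2+a^2)}{w^2-\sigma^2}.
\]
Conjugate factors have the same poles, hence the same $\sigma$, and the same trace. This requires $|\mu|^2=\sigma^2+a^2\geq\sigma^2$. \done

For a static vacuum field, (\ref{TH}) reduces to $e^{2U_H}=(w-z_0-\sigma)/(w-z_0+\sigma)$, which is G\"urlebeck's theorem. For an uncharged hole with $\Omega J>0$, the factor encodes the Kerr sequence $M(ia)^n$, where $M=\sigma+2\Omega J$ is the Komar mass of the horizon.

The exceptional cases also have a simple meaning. Take a Kerr-Newman black hole with the given $J,q$, extremal if and only if $H$ is, and use $\xi=\nu\partial_t-\omega\partial_\varphi$ as its time translation. Its constants become $\sigma=\nu\sigma_0$ and $\Omega=\nu\Omega_0+\omega$, and these can be matched to those of $H$. The proof of Theorem 2 used only a neighborhood of the horizon. So \emph{every} horizon has, up to ${\cal B}$, the factor of an undistorted Kerr-Newman black hole referred to a uniformly rotating frame. The frame dragging $\omega$ can be absorbed into $M_0$ and $\nu$ precisely under the condition in (ii).

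Black holes with $\Omega J<0$ inside rotating rings are known perturbatively and numerically \cite{drag}. If the matter is allowed to enclose the hole, there is also an elementary exact example of (iii). Start from the static, spherical metric $g_0$ with vanishing radial pressure whose mass function $m(r)>0$ is continuous, constant outside $[r_1,r_2]$, and increases linearly on that interval, where $r>4m$. On this closed shell the density is positive and the tangential pressure is the fraction $m/(2r-4m)<1/4$ of it. So the dominant energy condition holds strictly there. Let $g_{a,\omega}$ be the Kerr metric of mass $m(r_1)$ in Boyer-Lindquist coordinates, with $\varphi$ replaced by $\varphi-\omega t$, and with $t$ scaled so that $g_{0,0}=g_0$ for $r<r_1$. Set $g=g_0+\lambda(r)(g_{a,\omega}-g_{0,0})$, where $\lambda$ falls smoothly from $1$ to $0$ within the shell. The extrinsic curvatures at $r_1$ and $r_2$ remain continuous. For small $a,\omega$, this asymptotically flat metric is vacuum off the shell and still satisfies the energy condition on it. Since $J=m(r_1)a$ and $\Omega=\omega+O(a)$, we can arrange that $-\sigma<\Omega J<0$.

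We can now see where the horizon multipoles have gone. Suppose $\kappa>0$. Let $T_\downarrow(w)$ be the transport of $u$ from a distant point of the southern axis to $p_-$, and $T_\uparrow(w)$ the transport from $p_+$ to a distant point of the northern axis, along arcs with $\rho>0$ in their interiors. For large $w$ these are the products of the factors of the sources south and north of $H$. A real $w$ is a singular value only if it equals $z$ at an end of the arc. Hence $T_\downarrow$ continues analytically along the real line from $+\infty$ to $(z_-,z_+)$, and $T_\uparrow$ does so from $-\infty$. Thus
\[
E(w)=T_\uparrow(w)^{-1}R_\infty\,T_\downarrow(w)^{-1},\qquad z_-<w<z_+ ,
\]
is determined by the source integrals of the \emph{other} bodies.

\claim{Theorem 3} \emph{At the point $\zeta\in(-1,1)$ of a non-degenerate horizon,}
\begin{equation}\label{dress}
R(\tilde\E,\tilde\Phi)=C_+\,E\,C_-^{-1}\,\big|_{\,w=z_0+\sigma\zeta}.
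\end{equation}
\emph{In particular, with $b_\pm=(1,\ \bar\Phi_\pm,\ \bar\E_\pm+2i\Omega y_\pm)^T$,}
\begin{equation}\label{shape}
g(\eta,\eta)=-\,\frac{2\sigma^2(1-\zeta^2)}{\langle b_+,E\,b_-\rangle}.
\end{equation}
\emph{All horizon multipoles are therefore determined by $E$ and the constants in (\ref{TH}).}

\pf For $w=z_0+\sigma\zeta$ the connection is singular at the given point of $H$. There $d(\rho^2)=2\kappa\,g(\eta,\eta)\,\ell\neq0$, and $dz$ has non-zero pull-back to $H$. So $(\rho^2,z)$ are smooth local coordinates on $\Pi$. The function $\tilde f_{12}=-g(\eta,\ell)$ is a smooth multiple of $\rho^2$, and $\tilde V=-g(\eta,\eta)\ne0$. Hence Lemma 3 applies, in the tilded basis, to the semicircles $y^2+\rho^2=r^2$ as $r\to0$. The transport from $p_-$ to $p_+$ along $H$, avoiding the singular point, is therefore
\begin{equation}\label{inside}
C_+^{-1}\,R(\tilde\E,\tilde\Phi)\,C_- .
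\end{equation}
For real $w$ all singular points lie on the boundary of $\Pi$. So we may compare with a large meridian as before, and we get $T_\uparrow C_+^{-1}R(\tilde\E,\tilde\Phi)C_-T_\downarrow=R_\infty$. This is (\ref{dress}).

The $13$ entry of the reflection is $-1/\tilde V=1/g(\eta,\eta)$. By (\ref{C}), the first row of $C_+$ is $\langle b_+,\cdot\,\rangle/(iy_+)$ and the last column of $C_-^{-1}$ is $-b_-/(2iy_-)$. Since $y_+y_-=-\sigma^2(1-\zeta^2)$, we obtain (\ref{shape}).

The horizon metric is $r_H^4\,d\zeta^2/g(\eta,\eta)+g(\eta,\eta)\,d\varphi^2$, and smoothness at the poles fixes $r_H^2$ as the limit of $g(\eta,\eta)/(1-\zeta^2)$. Equations (\ref{ernst}) and (\ref{hor}) then give $\varpi(\eta)$ in terms of $\tilde\E$ and $\tilde\Phi$. The multipoles of \cite{aepv} are Legendre moments of the curvature of this metric, of $d\varpi$, and of the fluxes encoded in $d\tilde\Phi$. \done

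In the static vacuum case, (\ref{shape}) becomes $g(\eta,\eta)=4\sigma^2(1-\zeta^2)e^{-2U_{\rm ext}}$, where $U_{\rm ext}$ is the potential of the other sources. This is the Geroch-Hartle formula on which the known exact computations of static horizon multipoles rest \cite{static}. For $E=R_\infty$ and the Kerr constants, it gives the Kerr value $4M^2r_+^2(1-\zeta^2)/(r_+^2+a^2\zeta^2)$, with $r_+=M+\sigma$.

Comparison of (\ref{CC}) with (\ref{inside}) answers the conceptual question. The connection can be integrated exactly along the horizon, so the transport ordinarily remembers only the values of the potentials at the poles. The local geometry enters, through the inserted reflection, only when $w$ is the $z$-coordinate of a point of the horizon. The field multipoles are read off near $w=\infty$, where there is no such insertion.

One might worry that the attribution of $T_H$ to the black hole depends on our choice of source integrals. For a black hole with rings or discs it does not, because $T_H$ can be recovered from infinity alone.

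\claim{Corollary} \emph{Suppose that no source meets the axis north of $H$. Then the field multipoles determine $T_H$, and hence $\sigma,\Omega,J,q$, without any information about the other sources.}

\pf By (\ref{mn}) and (\ref{product}), the multipoles determine $T=T_HT_\downarrow$ near $w=\infty$. End the arc defining $T_\downarrow$ on the axis slightly south of $p_-$, where $z<z_-$. This shows that $T_\downarrow$ is holomorphic and invertible near $[z_-,\infty)$. So $T$ continues meromorphically along this interval, with poles of the same orders as $T_H$. Coming from $+\infty$, one meets first either a double pole at $z_+=z_-$, or simple poles at $z_+$ and then $z_-$. This locates $z_\pm$. Let $T_H'$ be the horizon factor of another such system with the same multipoles. Then $T_H^{-1}T_H'=T_\downarrow T_\downarrow'^{-1}$ is regular at $z_\pm$. By (\ref{C}) and (\ref{CC}) it is rational with no other poles, and it equals $1$ at infinity. By Liouville's theorem, $T_H'=T_H$. \done

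Several questions remain open. On the conceptual side, the decomposition (\ref{product}) is multiplicative, so an individual moment $M_n$ contains cross terms between the sources. It would be useful to understand these terms as interaction effects. On the mathematical side, we used a source-free neighborhood of the horizon and exact axisymmetry. The latter is probably essential, since non-zero cubic Love numbers have been found for non-axisymmetric tides \cite{cubic}. Finally, on the observational side, Ashtekar noted that a test based on G\"urlebeck's theorem needs a nearly static system and a separate measurement of the matter integrals. Theorem 2 removes the first requirement. The Corollary removes the second only in principle, because analytic continuation uses the entire sequence of multipoles. A practical test would require a version with finitely many moments and controlled errors.

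\end{document}
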